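\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\IV}{\mathbb V}
\newcommand{\IC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Constant Step-Size SGD at Degenerate Minima]{Convergence of Constant Step-Size SGD at Degenerate Minima: Removing the PL-Condition}
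\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic gradient descent, interpolation, degenerate minima, Lipschitz stratification, Lyapunov function}
\subjclass[2020]{Primary 90C26; Secondary 90C15, 62L20, 32B20}

\begin{document}

\begin{abstract}
In overparameterized models, the noise of stochastic gradient descent (SGD) vanishes at the minima, so that constant step-sizes can be used. The known convergence proofs need the Polyak-\L ojasiewicz (PL) inequality, a strong growth condition or some form of convexity, all of which can fail at a degenerate minimum. We show that for real analytic objectives none of them is necessary. Near an arbitrary local minimum, SGD converges to a single minimizer with high probability, for the whole range of step-sizes that is valid for strongly convex quadratics. This range is optimal. For finite sums, convergence holds for every order in which the data are processed. The proof constructs a Lyapunov function by adding up squared normal distances to the strata of a Lipschitz stratification over all scales.
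\end{abstract}

\maketitle

\section{Introduction}

Fitting a model to $N$ data points leads to an objective function of the form
\begin{equation}\label{eq:sum}
f(\theta)=\frac1N\sum_{i=1}^N f_i(\theta),\qquad \theta\in\R^d,
\end{equation}
where $f_i$ is the loss on the $i$-th data point. An overparameterized model can fit all data points at once, so the $f_i$ have common minimizers. Every mini-batch gradient vanishes at such a point, and there is no apparent need to decrease the step-size. This work asks whether the resulting method converges near such a point when nothing is assumed about the Hessian or the shape of the set of minima. We use the following general scheme.

\begin{definition}
Let $f\in C^1(\R^d)$, $\gamma>0$, and let $(\cF_k)_{k\in\N_0}$ be a filtration. An adapted process $(\theta_k)_{k\in\N_0}$ is an \emph{SGD scheme with step-size $\gamma$} if
\begin{equation}\label{eq:SGD}
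\theta_k=\theta_{k-1}-\gamma G_k,\qquad G_k=\nabla f(\theta_{k-1})+D_k\qquad(k\in\N),
\end{equation}
where $D_k$ is integrable, $\cF_k$-measurable, and $\E[D_k\mid\cF_{k-1}]=0$.
\end{definition}

Convergence with a constant step-size is known under structural conditions. These include convexity or the strong growth condition $\E[\|G_k\|^2\mid\cF_{k-1}]\le C\|\nabla f(\theta_{k-1})\|^2$ \cite{ma,vaswani}, the PL-inequality $\|\nabla f\|^2\ge2\mu(f-f(\theta^\ast))$ \cite{wojtowytsch,kk}, aiming conditions \cite{liu}, and, in inverse problems, the tangential cone condition \cite{haltmeier}. Chemnitz and Engel \cite{chemnitz} characterize stability by a Lyapunov exponent at minima where the Jacobian of the model has full rank, a case in which the PL-inequality holds locally.

The closest result is due to Kassing and Kruse \cite{kk}. They consider $L$-smooth $C^2$-functions with a local PL-inequality, and noise satisfying
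\begin{equation}\label{eq:noise}
\E[\|D_k\|^2\mid\cF_{k-1}]\le\sigma\,(f(\theta_{k-1})-f(\theta^\ast)).
\end{equation}
For $\gamma<2/(L+\sigma/2)$, they prove local convergence with high probability, at the rate known from quadratics.

For $C^2$-functions, the local PL-inequality forces the minima to form a manifold with non-degenerate Hessian in the normal directions \cite{rebjock}. Neural networks, however, are singular models, and their minima often violate this property \cite{watanabe}. For \emph{deterministic} gradient descent on an analytic function this causes no harm, because the \L ojasiewicz inequality yields convergence \cite{ama}. Stochastic versions of that argument let the step-sizes tend to zero \cite{tadic,dereich,qiu}. For constant step-sizes, the stability results of \cite{josz} cover random reshuffling on tame functions, but they only confine the iterates to a neighborhood of the critical set whose size depends on the step-size. To the best of our knowledge, it has been open whether SGD with noise as in \eqref{eq:noise} converges near a general analytic minimum for \emph{any} constant step-size. We answer this question and determine the optimal range of step-sizes.

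\begin{definition}\label{def:tame}
Let $\cL>0$. A point $\theta^\ast\in\R^d$ is an \emph{$\cL$-tame minimum} for the scheme \eqref{eq:SGD} if there is a closed ball $K$ of positive radius with center $\theta^\ast$ such that
\begin{enumerate}
\item[(A1)] $f\ge f(\theta^\ast)$ on $K$, and the graph of $f|_K$ is subanalytic, and
\item[(A2)] for all $k\in\N$, almost surely on $\{\theta_{k-1}\in K\}$,
$$\E[\|G_k\|^2\mid\cF_{k-1}]\le2\cL\,(f(\theta_{k-1})-f(\theta^\ast)).$$
\end{enumerate}
We write $\cM$ for the set of interior points $\theta$ of $K$ with $f(\theta)=f(\theta^\ast)$.
\end{definition}

Condition (A1) holds at every local minimum of a real analytic or semialgebraic $C^1$-function; see \cite{bm} for background on subanalytic sets. For $L$-smooth $f$, the bound \eqref{eq:noise} implies (A2) with $\cL=L+\sigma/2$, see Section~\ref{sec:examples}. Our main result is the following.

\begin{theorem}\label{thm:main}
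Let $\theta^\ast$ be an $\cL$-tame minimum and assume that
\begin{equation}\label{eq:step}
0<\gamma<\frac2\cL.
\end{equation}
\begin{enumerate}
\item[(i)] For every $\delta>0$ and every neighborhood $U$ of $\theta^\ast$ there is an open neighborhood $V$ of $\theta^\ast$ with the following property. Let $\IV$ be the event that some iterate lies in $V$. There is an event $\IC$ with $\P(\IC\cap\IV)\ge(1-\delta)\P(\IV)$ such that, almost surely on $\IC\cap\IV$, the iterates remain in $U$ after their first visit to $V$, they converge to a point $\theta_\infty\in\cM$, and
$$\sum_{k\in\N_0}|f(\theta_k)-f(\theta^\ast)|<\infty.$$
\item[(ii)] Almost surely, if $(\theta_k)$ has an accumulation point in $\cM$, then it converges.
\item[(iii)] If $f(\theta)-f(\theta^\ast)\ge c\|\theta-\theta^\ast\|^q$ on $K$ for some $c>0$ and $q>2$, then, almost surely on $\IC\cap\IV$ and for every $\eps>0$,
$$\|\theta_k-\theta^\ast\|=\cO\big(k^{-\frac1{q-2}+\eps}\big).$$
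\end{enumerate}
\end{theorem}

Thus, for analytic objectives, the convergence statement of \cite{kk} holds without the PL-inequality and with no loss in the step-size. Both the bound \eqref{eq:step} and the exponent in (iii) are optimal. By \L ojasiewicz's inequality, the growth condition in (iii) holds near every strict local minimum of an analytic function, for some $q$. For non-isolated minima we prove no rate beyond the summability in (i).

For finite sums, randomness is not needed at all. The next theorem covers cyclic passes, random reshuffling and adversarial orders.

\begin{theorem}\label{thm:order}
Let $f_1,\dots,f_N\in C^1(\R^d)$, let $K$ be a closed ball of positive radius with center $\theta^\ast$, and let $0<\gamma<2/L$. Assume that every $f_i|_K$ is minimized by $\theta^\ast$, has an $L$-Lipschitz gradient and has a subanalytic graph. Then for every neighborhood $U$ of $\theta^\ast$ there is a neighborhood $V$ of $\theta^\ast$ such that, for all $\theta_0\in V$ and all sequences $(i_k)_{k\in\N}$ in $\{1,\dots,N\}$, the iterates
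$$\theta_k=\theta_{k-1}-\gamma\nabla f_{i_k}(\theta_{k-1})$$
remain in $U$ and converge. The limit $\theta_\infty$ satisfies $f_i(\theta_\infty)=f_i(\theta^\ast)$ for every index $i$ that occurs infinitely often.
\end{theorem}

We now describe the geometry behind these results. The key idea of \cite{kk} is to measure progress by the squared \emph{normal} distance to the manifold of minima instead of by $f$, and to show that tangential motion is negligible. At a degenerate minimum there is no single manifold to work with. Depending on the scale at which one looks, the relevant object may be a point, a curved valley, or one of several tangent branches. These objects are organized by a Lipschitz stratification, a notion due to Mostowski \cite{mostowski}.

\begin{proposition}[Parusi\'nski; see \cite{par94}, {\cite[Proposition~1.5]{par88}} and \cite{nv}]\label{prop:strat}
Let $\cX\subset\R^m$ be a compact subanalytic set of dimension $n$, and let $o\in\cX$. There are compact subanalytic sets $Z_0\subset Z_1\subset\dots\subset Z_n=\cX$ with $o\in Z_0$ and a constant $C$ such that the following holds, where $Z_{-1}:=\emptyset$.
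\begin{enumerate}
\item[(i)] Each $S_j:=Z_j\setminus Z_{j-1}$ is empty or a smooth $j$-dimensional submanifold.
\item[(ii)] Let $\cT_x$ be the tangent space of $S_j$ at $x\in S_j$, and call a vector field $Y$ \emph{stratified} if $Y(x)\in\cT_x$ for all $x$ in its domain. If $j\ge1$ and $Z_{j-1}\subset A\subset Z_j$, then every $\Lambda$-Lipschitz stratified vector field on $A$ extends to a $C\Lambda$-Lipschitz stratified vector field on $Z_j$.
\end{enumerate}
\end{proposition}

The constant $C$ is not explicit, and a direct use of it would spoil the threshold \eqref{eq:step}. We avoid this by adding up squared normal distances over \emph{all} dyadic scales. This multiplies the leading terms by a logarithm, while the errors caused by the stratification stay bounded. Throughout, we write
$$\lambda(t):=\max\{\log(1/t),0\}\qquad(t>0),$$
and products such as $t\lambda(t)$ are set to $0$ for $t=0$.

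\begin{theorem}\label{thm:lyap}
Let $K\subset\R^d$ be a closed ball, let $p$ be an interior point of $K$, and let $f_1,\dots,f_N\in C^1(\R^d)$ be such that each $f_i|_K$ has a subanalytic graph. Then there are $\Psi\in C^1(\R^d)$ and $C,\rho_0>0$ such that
\begin{enumerate}
\item[(a)] $\Psi(\theta+h)\le\Psi(\theta)+\langle\nabla\Psi(\theta),h\rangle+\frac12\|h\|^2(\lambda(\|h\|)+C)$ for all $\theta,h\in\R^d$,
\item[(b)] $\big|\langle\nabla\Psi(\theta),\nabla f_i(\theta)\rangle-f_i(\theta)\lambda(|f_i(\theta)|)\big|\le C|f_i(\theta)|$ for all $i$ and $\|\theta-p\|\le\rho_0$,
\item[(c)] $\|\theta-p\|^2\le\Psi(\theta)\le\|\theta-p\|^2(\lambda(\|\theta-p\|)+C)$ for all $\theta\in\R^d$.
\end{enumerate}
\end{theorem}

For $f(\theta)=\theta^2$ on $\R$, the model is $\Psi(\theta)=\frac12\theta^2\log(1/|\theta|)$ near $0$. The content of the theorem is that the leading constants of this example, $\frac12$ in (a) and $1$ in (b), can be achieved for every analytic function.

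Lipschitz stratifications have recently been used in optimization by Lai and Song \cite{lai} and by Chzhen and Schechtman \cite{chzhen}, in both cases for the subgradient method. The link between stratified vector fields and logarithmic derivatives of functions goes back to \cite{par94}. Patching approximating planes scale by scale is a familiar device from Reifenberg's work \cite{reifenberg}.

Section~\ref{sec:examples} discusses the assumptions and shows that the results are optimal. Section~\ref{sec:descent} derives a descent lemma from properties (a) and (b). Section~\ref{sec:geometry} contains the proof of Theorem~\ref{thm:lyap}, and Section~\ref{sec:proof} those of Theorems~\ref{thm:main} and~\ref{thm:order}.

\section{The step-size bound $2/\cL$: Examples and optimality}\label{sec:examples}

\subsection*{Verifying (A2)}
Suppose that $f$ has an $L$-Lipschitz gradient on a ball around a local minimum $\theta^\ast$. For $\theta$ close to $\theta^\ast$, the point $\theta-\nabla f(\theta)/L$ is close to $\theta^\ast$ as well. Its function value is at least $f(\theta^\ast)$ and at most $f(\theta)-\|\nabla f(\theta)\|^2/(2L)$. Hence
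\begin{equation}\label{eq:self}
\|\nabla f(\theta)\|^2\le2L\,(f(\theta)-f(\theta^\ast))
\end{equation}
on a smaller ball. Together with \eqref{eq:noise}, this gives (A2) with $\cL=L+\sigma/2$.

For a finite sum \eqref{eq:sum} of $C^2$-functions with a common local minimum $\theta^\ast$, we apply \eqref{eq:self} to each $f_i$. By Jensen's inequality, uniformly sampled mini-batches satisfy (A2) for every $\cL>\max_i\|\Hess f_i(\theta^\ast)\|$. In particular, let $f_i(\theta)=\frac12(\mathfrak n(\theta,x_i)-y_i)^2$, where $\mathfrak n$ is a neural network with analytic activation functions. Then Theorems~\ref{thm:main} and~\ref{thm:order} apply at \emph{every} interpolating parameter $\theta^\ast$ with
$$\gamma\,\max_i\|\nabla_\theta\mathfrak n(\theta^\ast,x_i)\|^2<2,$$
whatever the rank of the Jacobian.

\subsection*{Failure of the usual Lyapunov functions}
For $\theta=(x,y)\in\R^2$, sample uniformly from the two losses $f_\pm(\theta)=(x-y^2\pm y^3)^2$. Their average is
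$$f(\theta)=(x-y^2)^2+y^6.$$
At $\theta=(y^2,y)$ we have $f=y^6$, $\|\nabla f\|^2=36y^{10}$ and $\|\nabla f_\pm\|^2=(4+o(1))y^6$ as $y\to0$. So the PL-inequality and the strong growth condition both fail. One SGD step from this point multiplies $f$ by $1+4\gamma^2+o(1)$, so $f$ is not a Lyapunov function for any $\gamma>0$.

Neither is the squared distance to the minimum. At $\theta=(\frac32y^2,y)$ we have $\langle\theta,\nabla f(\theta)\rangle=-\frac12y^4+6y^6$, which is negative for small $y\ne0$. Nevertheless, Theorem~\ref{thm:main} applies for all $\gamma<1$, with $q=6$.

\subsection*{Optimality of the step-size bound}
Let $f(\theta)=\frac L2\|\theta\|^2$ on $\R^2$, let $J$ be the rotation by a right angle, and let $D_k=\xi_k\sqrt{\sigma L/2}\,J\theta_{k-1}$ with independent symmetric signs $\xi_k$. Then \eqref{eq:noise} and (A2) hold with equality for $\cL=L+\sigma/2$, and
$$\|\theta_k\|^2=\big(1-\gamma L(2-\gamma\cL)\big)\|\theta_{k-1}\|^2.$$
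For $\gamma\ge2/\cL$, no trajectory with $\theta_0\neq0$ approaches the minimum. Hence \eqref{eq:step} cannot be weakened for any $L>0$ and $\sigma\geq0$. Taking $\sigma=0$ shows the same for Theorem~\ref{thm:order}.

\subsection*{Optimality of the rate}
Let $q>2$ be an even integer and $f(\theta)=\theta^q$ on $\R$. Gradient descent from a small $\theta_0>0$ decreases to $0$, and $\theta_k^{2-q}-\theta_{k-1}^{2-q}\to\gamma q(q-2)$. So $\theta_k$ is of exact order $k^{-1/(q-2)}$, even without noise.

\section{A Descent Lemma with Logarithmic Weights}\label{sec:descent}

In the following lemma, $F$ stands for the optimality gap at $\theta$ and $G$ for the stochastic gradient.

\begin{lemma}\label{lem:descent}
Let $\Psi\in C^1(\R^d)$ be nonnegative and satisfy property (a) of Theorem~\ref{thm:lyap} with constant $C$. Let $0<\gamma<2/\cL$. There is $F_0\in(0,1]$, depending only on $C,\gamma,\cL$, with the following property. If $\theta\in\R^d$, $F\in[0,F_0]$, and $G$ is a random vector with
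$$\langle\nabla\Psi(\theta),\E[G]\rangle\ge F\lambda(F)-CF\qquad\text{and}\qquad\E[\|G\|^2]\le2\cL F,$$
then $\E[\Psi(\theta-\gamma G)]\le\Psi(\theta)-F$.
\end{lemma}

\begin{proof}
If $F=0$, then $G=0$ almost surely. So let $0<F\le1$. For all $u\ge0$,
\begin{equation}\label{eq:ulog}
u\lambda(u)\le u\lambda(F)+F.
\end{equation}
This is clear for $u\ge F$, and for $u<F$ it follows from $u\log(F/u)\le F$. We apply (a) with $h=-\gamma G$ and $u=\|h\|^2$. Since $\lambda(\|h\|)=\frac12\lambda(u)$ and $\E[u]\le2\gamma^2\cL F$, inequality \eqref{eq:ulog} gives
\begin{align*}
\E[\Psi(\theta-\gamma G)]-\Psi(\theta)
&\le-\gamma F\lambda(F)+\gamma CF+\tfrac14\big(\E[u]\lambda(F)+F\big)+\tfrac C2\E[u]\\
&\le-\gamma\Big(1-\frac{\gamma\cL}2\Big)F\lambda(F)+\Big(\gamma C+\frac14+\gamma^2\cL C\Big)F.
\end{align*}
The claim follows because $\gamma\cL<2$ and $\lambda(F)\to\infty$ as $F\to0$.
\end{proof}

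\section{Geometric Construction of the Lyapunov Function}\label{sec:geometry}

We fix a compact subanalytic set $\cX\subset\R^m$ and a stratification as in Proposition~\ref{prop:strat}. For $x\in\cX$, let $P_x$ be the orthogonal projection onto $\cT_x$ and $Q_x:=\Id-P_x$. We set
$$d_j(y):=\dist(y,Z_j),\qquad d_{-1}:=\infty,\qquad\ell(h):=\lambda(\|h\|)\,h.$$
In this section, $C$ and the constants in $\cO(\cdot)$ may change from line to line. They never depend on the points, vectors or scales under consideration.

We first build a function with the right logarithmic second-order behavior (Lemma~\ref{lem:raw}). We then show that a correction with Lipschitz gradient makes its gradient tangent to all strata (Lemmas~\ref{lem:vectors}--\ref{lem:correct}).

By a theorem of Kurdyka \cite{kurdyka}, every bounded subanalytic set is a finite union of subanalytic sets in each of which any two points $x,y$ are joined by a piecewise $C^1$ arc of length at most $C\|x-y\|$. We fix such a decomposition of every $S_j$ and call its members \emph{pieces}. The pieces of $S_0$ are single points.

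\begin{lemma}\label{lem:basic}
Let $a\in S_j$.
\begin{enumerate}
\item[(i)] If $j\ge1$ and $\zeta\in\cT_a$, there is a stratified vector field $Y$ on $\cX$ with $Y(a)=\zeta$ and Lipschitz constant at most $C\|\zeta\|/d_{j-1}(a)$.
\item[(ii)] For $x\in\cX$ we have $\|Q_xP_a\|\le C\|x-a\|/d_{j-1}(a)$. If $x\in S_j$, the same bound holds for $\|Q_x-Q_a\|$.
\item[(iii)] If $x$ and $a$ lie in the same piece, then $\|Q_a(x-a)\|\le C\|x-a\|^2/d_{j-1}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), consider the field that equals $\zeta$ at $a$ and vanishes on $Z_{j-1}$. It is $\|\zeta\|/d_{j-1}(a)$-Lipschitz. Extend it to $Z_j,\dots,Z_n$ in turn by Proposition~\ref{prop:strat}.

Statements (ii) and (iii) are trivial for $j=0$. For $j\ge1$, the first part of (ii) follows from $Q_x\zeta=Q_x(Y(a)-Y(x))$. The second part holds because $\|P_x-P_a\|=\|Q_xP_a\|$ for subspaces of equal dimension. For (iii), join $a$ to $x$ within the piece by an arc $z(\cdot)$ of length at most $C\|x-a\|$. Then $Q_a\dot z=(Q_a-Q_z)\dot z$, and we integrate using (ii).
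\end{proof}

\begin{definition}\label{def:adm}
A function $\Phi\in C^1(\R^m)$ is \emph{admissible} if there is a constant $C$ such that
\begin{equation}\label{eq:adm1}
\langle\nabla\Phi(y+h)-\nabla\Phi(y),h\rangle\le\|h\|^2(\lambda(\|h\|)+C)\qquad(y,h\in\R^m),
\end{equation}
and such that, for all $x\in\cX$ and $h\in\R^m$, the remainder $R(x,h):=\nabla\Phi(x+h)-\nabla\Phi(x)-\ell(h)$ satisfies
\begin{align}
\|Q_xR(x,h)\|&\le C\|h\|,\label{eq:adm2}\\
\|R(x,h)\|&\le C\|h\|\qquad\text{if }h\perp\cT_x.\label{eq:adm3}
\end{align}
\end{definition}

Adding a function with Lipschitz gradient preserves admissibility.

\begin{lemma}\label{lem:raw}
An admissible function exists.
\end{lemma}

\begin{proof}
\emph{Step 1: one function for each scale.} Let $\cR:=\{2^{-i}:i\in\N_0\}$. For $r\in\cR$, let $(\chi_z)$ be a smooth partition of unity on $\R^m$, indexed by the points $z$ of a lattice, such that $\chi_z$ is supported in the ball of radius $r$ around $z$. We obtain these partitions by dilating a fixed periodic one.

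If $d_n(z)>2r$, set $g_z:=0$. Otherwise, let $j$ be minimal with $d_j(z)\le2r$, choose a point $a\in Z_j$ nearest to $z$, and set
$$g_z(y):=\tfrac12\|Q_a(y-a)\|^2.$$
Note that $a\in S_j$, and that $\|y-a\|\le3r$ on the support of $\chi_z$. Therefore $\Phi_r:=\sum_z\chi_zg_z$ is smooth and
\begin{equation}\label{eq:scaling}
\|D^l\Phi_r\|_\infty\le Cr^{2-l}\qquad(l=0,1,2,3).
\end{equation}

\emph{Step 2: the Hessian of $\Phi_r$.} For $y\in\R^m$ define
$$\eps(y,r):=\sum_{B}\min\Big\{\frac{\dist(y,B)}r,\frac r{\dist(y,B)}\Big\},$$
where $B$ runs through all pieces and $1/0:=\infty$. As there are finitely many pieces,
\begin{equation}\label{eq:dini}
\sum_{r\in\cR}\eps(y,r)\le C\qquad\text{for all }y\in\R^m.
\end{equation}
If $d_n(y)>r$, set $Q(y,r):=0$. Otherwise, let $j$ be minimal with $d_j(y)\le r$, let $b\in S_j$ be a point of $Z_j$ nearest to $y$, and set $Q(y,r):=Q_b$. We claim that
\begin{align}
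\|\Hess\Phi_r(y)-Q(y,r)\|&\le C\eps(y,r)\qquad(y\in\R^m),\label{eq:hess}\\
\|Q_y(\Id-Q(y,r))\|&\le C\eps(y,r)\qquad(y\in\cX).\label{eq:nested}
\end{align}
Both left-hand sides are bounded, so we may assume $\eps:=\eps(y,r)\le\frac1{10}$. Then each of the numbers $\dist(y,B)$ is either at most $\eps r$ or at least $r/\eps$. The same is true for each $d_i(y)$, since $Z_i$ is a union of pieces.

If $d_n(y)\ge r/\eps$, then $\Phi_r$ vanishes near $y$ and there is nothing to prove. Otherwise $d_j(y)\le\eps r$ and $d_{j-1}(y)\ge r/\eps$. Then $\|y-b\|\le\eps r$ and $d_{j-1}(b)\ge r$, so \eqref{eq:nested} follows from Lemma~\ref{lem:basic}(ii).

For \eqref{eq:hess}, let $z$ be a lattice point with $\|z-y\|\le r$. Then $d_j(z)\le2r<d_{j-1}(z)$. So the point $a$ in the definition of $g_z$ lies in $S_j$, with $\|a-y\|\le3r$ and $d_{j-1}(a)\ge r/(2\eps)$. Lemma~\ref{lem:basic}(ii) gives $\|Q_a-Q_b\|\le C\eps$. A piece $B$ containing $a$ has $\dist(y,B)\le3r$, and hence $\dist(y,B)\le\eps r$. By Lemma~\ref{lem:basic}(iii),
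$$\|Q_a(y-a)\|\le\inf_{x\in B}\Big(\|y-x\|+C\frac{\|x-a\|^2}{d_{j-1}(a)}\Big)\le C\eps r.$$
Thus $g_z(y)=\cO(\eps^2r^2)$, $\nabla g_z(y)=\cO(\eps r)$ and $\Hess g_z=Q_b+\cO(\eps)$. The product rule now yields \eqref{eq:hess}.

\emph{Step 3: summation over the scales.} By \eqref{eq:scaling}, the series $\Phi:=\log2\sum_{r\in\cR}\Phi_r$ converges in $C^1$. Let $y\in\R^m$ and $h\ne0$. For $r\ge\|h\|$, the bounds \eqref{eq:scaling} and \eqref{eq:hess} give
$$\nabla\Phi_r(y+h)-\nabla\Phi_r(y)=Q(y,r)h+\cO\big((\eps(y,r)+\|h\|/r)\|h\|\big).$$
For $r<\|h\|$, the left-hand side is $\cO(r)$. Summing and using \eqref{eq:dini}, we obtain
$$\nabla\Phi(y+h)-\nabla\Phi(y)=\log2\sum_{r\in\cR,\,r\ge\|h\|}Q(y,r)h+\cO(\|h\|).$$
The number of terms, multiplied by $\log2$, is $\lambda(\|h\|)+\cO(1)$. This proves \eqref{eq:adm1}. For $x\in\cX$ it also shows that
$$R(x,h)=-Hh+\cO(\|h\|),\qquad H:=\log2\sum_{r\in\cR,\,r\ge\|h\|}(\Id-Q(x,r)).$$
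The matrix $H$ is symmetric, so $\|HQ_x\|=\|Q_xH\|\le C$ by \eqref{eq:nested} and \eqref{eq:dini}. This proves \eqref{eq:adm2} and \eqref{eq:adm3}.
\end{proof}

The next lemma shows that the increments $\ell(h)$ are compatible with tangency to the strata. We use two forms of Hironaka's theorems, see \cite[Theorem~0.1 and Corollary~4.9]{bm}.
\begin{itemize}
\item A compact subanalytic set is the image of a compact real analytic manifold under an analytic map.
\item Let $g\not\equiv0$ be an analytic function on a connected real analytic manifold. After composition with a proper surjective analytic map from another such manifold (possibly disconnected), $g$ is locally a monomial times a non-vanishing analytic function, in suitable coordinates.
\end{itemize}

\begin{lemma}\label{lem:vectors}
For every $s\in\N$ there is a constant $C$ such that, for all $x_1,\dots,x_s\in\cX$, there are vectors $\tau_i\in\cT_{x_i}$ with
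$$\|\tau_i-\tau_{i'}-\ell(x_i-x_{i'})\|\le C\|x_i-x_{i'}\|\qquad(1\le i,i'\le s).$$
\end{lemma}

\begin{proof}
It suffices to treat tuples with $x_i\in S_{j_i}$ for fixed $j_1,\dots,j_s$. Write $Z_{j_1}\times\dots\times Z_{j_s}$ as the image of a compact analytic manifold under an analytic map $\pi=(\pi_1,\dots,\pi_s)$. Consider the finitely many analytic functions $g$ that are coordinates of some $\pi_i-\pi_{i'}$. On each connected component, we apply the second statement above to the product of those $g$ that do not vanish identically. A factor of a monomial times a unit is again of this form. So we may assume that the manifold is covered by finitely many compact coordinate cubes $\{|u_l|\le1\}$, on a neighborhood of each of which every $g$ is either zero or of the form
$$g(u)=e(u)\prod_lu_l^{\alpha_l},\qquad e\text{ analytic and nowhere zero}.$$

Let $(x_1,\dots,x_s)=\pi(u)$ with $u$ in such a cube. Define the bounded vector $v$ by $v_l:=u_l\lambda(|u_l|)$, and put $\tau_i:=D\pi_i(u)v$. The curve $t\mapsto\pi_i(u+tv)$ lies in $Z_{j_i}$ and starts at $x_i\in S_{j_i}$. It stays in $S_{j_i}$ for small $|t|$, so $\tau_i\in\cT_{x_i}$.

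If $g(u)\ne0$, then
$$Dg(u)v=g(u)\Big(\sum_{l:\,\alpha_l>0}\alpha_l\log\frac1{|u_l|}+\frac{De(u)v}{e(u)}\Big)=g(u)\Big(\log\frac1{|g(u)|}+\cO(1)\Big).$$
If $g(u)=0$ and $g\not\equiv0$, then $u_l=v_l=0$ for some $l$ with $\alpha_l>0$, so that $Dg(u)v=0$. Finally, if $t\neq0$ is a coordinate of a bounded vector $h$, then $t\log(1/|t|)=t\lambda(\|h\|)+\cO(\|h\|)$, because $|t|\log(\|h\|/|t|)\le\|h\|$. Applying this to $h=x_i-x_{i'}$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $j\ge1$, and let $\Phi$ be an admissible function whose gradient is stratified on $Z_{j-1}$. Then $w(x):=Q_x\nabla\Phi(x)$ is Lipschitz continuous on $Z_j$.
\end{lemma}

\begin{proof}
The field $w$ vanishes on $Z_{j-1}$. So it suffices to bound $\|w(x)-w(y)\|$ for $x\in S_j$ and $y\in Z_j$.

Set $x_0:=x$. If $x_i\in S_l$ with $l\ge1$, let $x_{i+1}$ be a point of $Z_{l-1}$ nearest to $x_i$. This chain ends at some $x_s\in Z_0$ with $1\le s\le j$. Since $x_{i+1}$ also minimizes the distance to $x_i$ within its own stratum,
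$$x_i-x_{i+1}\perp\cT_{x_{i+1}}.$$
Let $\tau(x_0),\dots,\tau(x_s),\tau(y)$ be the vectors provided by Lemma~\ref{lem:vectors} for these points, and let $e_i:=\nabla\Phi(x_i)-\tau(x_i)$. By \eqref{eq:adm3} and Lemma~\ref{lem:vectors}, the terms $\ell(x_i-x_{i+1})$ cancel, and
\begin{equation}\label{eq:chain}
\|e_i-e_{i+1}\|\le C\|x_i-x_{i+1}\|\qquad(0\le i<s).
\end{equation}
For $i\ge1$ we have $e_i\in\cT_{x_i}$. In particular, $e_s=0$.

We construct $C$-Lipschitz stratified fields $Y_s,\dots,Y_1$ on $\cX$ with $Y_i(x_i)=e_i$, starting from $Y_s:=0$. Suppose that $Y_{i+1}$ is given, where $i\ge1$ and $x_i\in S_l$. The vector $\zeta:=e_i-Y_{i+1}(x_i)$ lies in $\cT_{x_i}$. By \eqref{eq:chain} and the Lipschitz continuity of $Y_{i+1}$,
$$\|\zeta\|\le C\|x_i-x_{i+1}\|=Cd_{l-1}(x_i).$$
We obtain $Y_i$ by adding to $Y_{i+1}$ the field that Lemma~\ref{lem:basic}(i) provides for $\zeta$.

For $z\in\{x,y\}$, let $E(z):=\nabla\Phi(z)-\tau(z)-Y_1(z)$. Then $w(z)=Q_zE(z)$, and \eqref{eq:chain} gives
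\begin{equation}\label{eq:small}
\|w(x)\|\le\|E(x)\|\le\|e_0-e_1\|+\|Y_1(x_1)-Y_1(x)\|\le Cd_{j-1}(x).
\end{equation}
This settles the case $y\in Z_{j-1}$. If $y\in S_j$, we write
$$w(x)-w(y)=(Q_x-Q_y)E(x)+Q_y(E(x)-E(y)).$$
The first term is $\cO(\|x-y\|)$ by \eqref{eq:small} and Lemma~\ref{lem:basic}(ii). By Lemma~\ref{lem:vectors}, $E(x)-E(y)=R(y,x-y)+\cO(\|x-y\|)$. Hence the second term is $\cO(\|x-y\|)$ by \eqref{eq:adm2}.
\end{proof}

\begin{lemma}\label{lem:correct}
There is an admissible function whose gradient is stratified on $\cX$.
\end{lemma}

\begin{proof}
We use the following case of Whitney's extension theorem \cite[Chapter~VI]{stein}. Let $A\subset\R^m$ be bounded, and let $w:A\to\R^m$ be Lipschitz continuous with
\begin{equation}\label{eq:whitney}
|\langle w(x),y-x\rangle|\le C\|x-y\|^2\qquad(x,y\in A).
\end{equation}
Then there is a function $\varphi\in C^1(\R^m)$ with Lipschitz gradient such that $\varphi=0$ and $\nabla\varphi=w$ on $A$. The set $A$ need not be closed, since the hypotheses pass to its closure.

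Start with the function from Lemma~\ref{lem:raw}. As $Z_0$ is finite, we can add a smooth compactly supported function so that the gradient vanishes on $Z_0$. We then treat the pieces one at a time, in order of increasing $j$.

Let $B$ be the next piece of $S_j$, and let $A'$ be the union of $Z_{j-1}$ and the pieces of $S_j$ already treated. By induction, the current function $\Phi$ is admissible and its gradient is stratified on $A'$. By Lemma~\ref{lem:normal}, the field $w(x)=Q_x\nabla\Phi(x)$ is Lipschitz continuous on $Z_j$, and it vanishes on $A'$. We verify \eqref{eq:whitney} for $A:=A'\cup B$.
\begin{itemize}
\item If $x\in A'$, the left-hand side is zero.
\item If $x\in B$ and $y\in A'$, then $\|w(x)\|=\|w(x)-w(y)\|\le C\|x-y\|$.
\item If $x,y\in B$, then $\langle w(x),y-x\rangle=\langle w(x),Q_x(y-x)\rangle$, and \eqref{eq:whitney} follows from \eqref{eq:small} and Lemma~\ref{lem:basic}(iii).
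\end{itemize}
With the resulting $\varphi$, the function $\Phi-\varphi$ is admissible, and $Q_x\nabla(\Phi-\varphi)(x)=0$ for $x\in A$. The procedure ends after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
Let $\cX\subset\R^d\times\R$ be the union of $K\times\{0\}$ and the graphs of the $f_i|_K$. This set is compact, subanalytic and of dimension $d$. Stratify it with $o=(p,0)\in Z_0$, and let $\Phi$ be given by Lemma~\ref{lem:correct}. Write $\nabla\Phi=(W,W')$ with $W\in\R^d$ and $W'\in\R$, and define
$$\Psi_0(\theta):=\Phi(\theta,0)-\Phi(p,0),\qquad\text{so that}\quad\nabla\Psi_0(\theta)=W(\theta,0).$$
Integrating \eqref{eq:adm1} along a segment and using $\lambda(t\|h\|)\le\lambda(\|h\|)+\log(1/t)$ for $t\in(0,1]$, we see that $\Psi_0$ satisfies (a).

For (b), fix $i$. Let $\theta$ be an interior point of $K$ such that neither $x:=(\theta,0)$ nor $x':=(\theta,f_i(\theta))$ lies in $Z_{d-1}$. Such points are dense in $K$, since $\dim Z_{d-1}<d$. Near $x$ and near $x'$, the set $\cX$ is a $d$-dimensional manifold. It contains the hyperplane and the graph, respectively. Hence $\cT_x=\R^d\times\{0\}$, and $\cT_{x'}$ is the tangent space of the graph. As $\nabla\Phi$ is stratified,
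$$W'(x)=0\qquad\text{and}\qquad W'(x')=\langle W(x'),\nabla f_i(\theta)\rangle.$$
Moreover, $x'-x\perp\cT_x$, so \eqref{eq:adm3} gives
$$W(x')=W(x)+\cO(|f_i(\theta)|),\qquad W'(x')=f_i(\theta)\lambda(|f_i(\theta)|)+\cO(|f_i(\theta)|).$$
Since $\nabla f_i$ is bounded on $K$, these relations imply the inequality in (b) for $\Psi_0$ at $\theta$. By continuity, it holds on all of $K$.

For (c), note that $\cT_o=\{0\}$. Thus $\nabla\Phi(o)=0$, and \eqref{eq:adm3} yields $\nabla\Phi(o+h)=\ell(h)+\cO(\|h\|)$ for all $h$. Integration gives
$$\Psi_0(\theta)=\tfrac12\|\theta-p\|^2\big(\lambda(\|\theta-p\|)+\cO(1)\big)\qquad(\theta\in\R^d).$$
Choose $\rho_0>0$ so small that the ball of radius $2\rho_0$ around $p$ lies in $K$ and that $\Psi_0(\theta)\ge\|\theta-p\|^2$ on this ball. For sufficiently large $\Lambda$, the function
$$\Psi(\theta):=\Psi_0(\theta)+\Lambda\max\{\|\theta-p\|-\rho_0,0\}^2$$
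satisfies (c). The added term has a Lipschitz gradient, which vanishes for $\|\theta-p\|\le\rho_0$. So (a) and (b) remain true after enlarging $C$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

Since the threshold \eqref{eq:step} does not involve the constant of Theorem~\ref{thm:lyap}, we may use a different Lyapunov function around every minimizer. This is what turns stability into convergence. We first work under the assumptions of Theorem~\ref{thm:main} and normalize $f(\theta^\ast)=0$.

For $p\in\cM$, let $\Psi_p$ be the function that Theorem~\ref{thm:lyap} provides for $f$ and $p$. We apply Lemma~\ref{lem:descent} conditionally on $\cF_k$, with $F=f(\theta_k)$ and $G=G_{k+1}$. As $f$ is continuous and $f(p)=0$, there is $\rho_p>0$ such that the closed ball of radius $\rho_p$ around $p$ lies in the interior of $K$ and
\begin{equation}\label{eq:drift}
\E[\Psi_p(\theta_{k+1})\mid\cF_k]\le\Psi_p(\theta_k)-f(\theta_k)\qquad\text{on }\{\|\theta_k-p\|<\rho_p\}.
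\end{equation}

\begin{lemma}\label{lem:capture}
Let $p\in\cM$ and $0<\rho\le\rho_p$. Let $\nu$ be a stopping time, and let $\eta:=\inf\{k\ge\nu:\|\theta_k-p\|\ge\rho\}$. Then, almost surely on $\{\nu<\infty\}$,
$$\P(\eta<\infty\mid\cF_\nu)\le\frac{\Psi_p(\theta_\nu)}{\rho^2}\qquad\text{and}\qquad\E\Big[\sum_{\nu\le k<\eta}f(\theta_k)\,\Big|\,\cF_\nu\Big]\le\Psi_p(\theta_\nu).$$
\end{lemma}

\begin{proof}
Iterating \eqref{eq:drift} shows that, for every $l\in\N$,
$$\E\Big[\Psi_p(\theta_{(\nu+l)\wedge\eta})+\sum_{\nu\le k<(\nu+l)\wedge\eta}f(\theta_k)\,\Big|\,\cF_\nu\Big]\le\Psi_p(\theta_\nu).$$
All terms are nonnegative, and $\Psi_p(\theta_\eta)\ge\rho^2$ on $\{\eta<\infty\}$ by Theorem~\ref{thm:lyap}(c). Now let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). Let $\cM_0\subset\cM$ be compact and let $\eps,\delta>0$. For $p\in\cM_0$, set
$$\rho(p):=\min\{\eps,\rho_p\},\qquad V_p:=\{\Psi_p<\delta\rho(p)^2\}.$$
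Each $V_p$ is an open neighborhood of $p$, so finitely many sets $V_{p_1},\dots,V_{p_s}$ cover $\cM_0$. Let $\nu$ be the first time at which $\theta_k$ lies in their union. On $\{\nu<\infty\}$, let $I$ be the smallest index with $\theta_\nu\in V_{p_I}$. Applying Lemma~\ref{lem:capture} on each of the $\cF_\nu$-measurable events $\{I=i\}$, we get
$$\P\big(\nu<\infty\text{ and }\|\theta_k-p_I\|\ge\eps\text{ for some }k\ge\nu\big)\le\delta.$$
If $(\theta_k)$ has an accumulation point in $\cM_0$, then $\nu<\infty$. Therefore
$$\P\Big((\theta_k)\text{ has an accumulation point in }\cM_0\text{ and }\limsup_{k,l\to\infty}\|\theta_k-\theta_l\|>2\eps\Big)\le\delta.$$
The event on the left does not depend on $\delta$, so it is a null set. We let $\eps\to0$ along a sequence and exhaust $\cM$ by countably many compact sets. This proves (ii).

For (i), put $p:=\theta^\ast$ and $\Psi:=\Psi_p$. Choose $\rho\le\rho_p$ such that the closed ball of radius $\rho$ around $p$ lies in $U$, and let $V:=\{\Psi<\delta\rho^2\}$. Let $\nu$ be the first time at which $\theta_k\in V$, let $\eta$ be as in Lemma~\ref{lem:capture}, and set $\IC:=\{\eta=\infty\}$. That lemma gives $\P(\IC\cap\IV)\ge(1-\delta)\P(\IV)$, and $\sum_{k\ge\nu}f(\theta_k)<\infty$ almost surely on $\IC\cap\IV$. On this event, the iterates stay in the ball from time $\nu$ on, and $f(\theta_k)\to0$. So they have an accumulation point in $\cM$, and by (ii) they converge to it.

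For (iii), fix $\kappa\in(0,1)$ and let $\beta:=q/(2-\kappa)>1$. By Theorem~\ref{thm:lyap}(c), the function $\Psi$ is bounded on $K$ by a multiple of $\|\theta-\theta^\ast\|^{2-\kappa}$. Hence $f\ge c'\Psi^\beta$ on $K$ for some $c'>0$. Define $X_k:=\Psi(\theta_{\nu+k})$ on $\{\nu+k<\eta\}$, and $X_k:=0$ otherwise. These variables are nonnegative and uniformly bounded, and \eqref{eq:drift} gives
$$\E[X_{k+1}\mid\cF_{\nu+k}]\le X_k-c'X_k^\beta.$$
By Jensen's inequality, $a_k:=\E[X_k]$ satisfies $a_{k+1}\le a_k-c'a_k^\beta$. As long as $a_{k+1}>0$, convexity implies $a_{k+1}^{1-\beta}\ge a_k^{1-\beta}+c'(\beta-1)$. Thus $a_k=\cO(k^{-1/(\beta-1)})$. The maximal inequality for nonnegative supermartingales yields
$$\P\Big(\sup_{l\ge k}X_l\ge k^{-\frac1{\beta-1}+\kappa}\Big)=\cO(k^{-\kappa}).$$
By the Borel-Cantelli lemma along powers of two, $X_k=\cO(k^{-1/(\beta-1)+\kappa})$ almost surely. On $\IC\cap\IV$ we have $\|\theta_{\nu+k}-\theta^\ast\|^2\le X_k$. Since $1/(\beta-1)\to2/(q-2)$ as $\kappa\to0$, statement (iii) follows.
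\end{proof}

The last step of the next proof is the standard argument for arbitrary products of paracontractions \cite{elsner}, with $\Psi_p$ in place of the distance to $p$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Normalize $f_i(\theta^\ast)=0$. By \eqref{eq:self}, we may shrink $K$ so that $\|\nabla f_i\|^2\le2Lf_i$ on $K$ for all $i$. For an interior point $p$ of $K$, let $\Psi_p$ be the function that Theorem~\ref{thm:lyap} provides for $f_1,\dots,f_N$ and $p$, and let $I(p):=\{i:f_i(p)=0\}$. We apply Lemma~\ref{lem:descent} with $\cL=L$ and the deterministic vector $G=\nabla f_i(\theta)$. This gives $\rho_p>0$ such that
\begin{equation}\label{eq:fejer}
\Psi_p(\theta-\gamma\nabla f_i(\theta))\le\Psi_p(\theta)-f_i(\theta)\qquad\text{for }i\in I(p)\text{ and }\|\theta-p\|<\rho_p.
\end{equation}

First take $p=\theta^\ast$, for which $I(p)$ contains all indices. Choose $\rho\le\rho_{\theta^\ast}$ such that the closed ball of radius $\rho$ around $\theta^\ast$ lies in $U$ and in the interior of $K$. By Theorem~\ref{thm:lyap}(c), the set $V:=\{\Psi_{\theta^\ast}<\rho^2\}$ is contained in the open ball. By \eqref{eq:fejer}, iterates starting in $V$ remain in $V$ and satisfy $\sum_kf_{i_k}(\theta_{k-1})<\infty$. In particular,
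\begin{equation}\label{eq:used}
f_{i_k}(\theta_{k-1})\to0.
\end{equation}

Now let $p$ be an accumulation point of $(\theta_k)$. Choose $\rho'\le\rho_p$ such that the ball of radius $\rho'$ around $p$ lies in $K$ and all $f_i$ with $i\notin I(p)$ are bounded away from zero on it. By \eqref{eq:used}, there is $k_0$ such that $i_{k+1}\in I(p)$ whenever $k\ge k_0$ and $\|\theta_k-p\|<\rho'$. Pick $k_1\ge k_0$ with $\Psi_p(\theta_{k_1})<(\rho')^2$. By \eqref{eq:fejer}, Theorem~\ref{thm:lyap}(c) and induction, the sequence $(\Psi_p(\theta_k))_{k\ge k_1}$ is non-increasing. It tends to $0$ along a subsequence, and therefore $\theta_k\to p$. Finally, \eqref{eq:used} shows that $f_i(p)=0$ for every index $i$ that occurs infinitely often.
\end{proof}

\end{document}
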